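# An improved bound on the dimension of Besicovitch sets with sparse fibres in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

### Abstract

Besicovitch sets in $\mathbb R^3$ are now known to have dimension 3. We ask how much of each line segment is needed. If a set meets a line in every direction in a set of Hausdorff dimension $s<1$, the Kakeya maximal theorem shows that it has dimension at least $3s$. We improve this to $3s+\varepsilon(s)$ for every $0<s<1$. We also show that a bounded set containing $k$ evenly spread collinear points in every direction has $\delta$-entropy at least $\delta^{-1+o(1)}k^2$, which is optimal for all $2\le k\le 1/\delta$.

Katz, Łaba and Tao [10] proved that a set in $\mathbb R^3$ containing a unit segment in every direction has upper Minkowski dimension at least $5/2+\varepsilon$, improving on Wolff's bound [18]. Wang and Zahl [17] have since shown that its Hausdorff and Minkowski dimensions equal 3; see also [7]. The number cannot be raised further, so in this paper we strengthen the theorem by weakening its hypothesis. Throughout, $\dim$ denotes Hausdorff dimension, so our bounds also hold for Minkowski dimension.

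*Definition* 0.1. Let $0<s\le1$. A set $E\subset\mathbb R^3$ is an *$s$-Besicovitch set* (or Furstenberg set) if in every direction there is a line $\ell$ with $\dim(E\cap\ell)\ge s$.

*Definition* 0.2. The *$\delta$-entropy* $\mathcal E_\delta(E)$ is the maximal size of a $\delta$-separated subset of $E$.

The Kakeya maximal conjecture in $\mathbb R^3$, proved in the recent preprint [12], implies that every $s$-Besicovitch set satisfies

$$\dim E\ge 3s. \tag{1}$$

The two-ends estimate of Wang and Wu [16] gives $\dim E\ge(3+7s)/4$. To our knowledge (1) is the best available bound for $s\ge3/5$. The expected answer is

$$\dim E\ge 1+2s; \tag{2}$$

see [19], [20]. The planar analogue of (2) was proved by Orponen and Shmerkin [14] and Ren and Wang [15].

There is an algebraic obstruction to improving (1). Fix $t_0\in\mathbb F_{p^2}\setminus\mathbb F_p$. The lines $t\mapsto(x+tv,t)$ with $x,v\in\mathbb F_p^2$ meet the plane $t=t_0$ of $\mathbb F_{p^2}^3$ in all of its points, and each contains $p$ points of $\mathbb F_p^3$. Sending this plane to infinity gives a finite field model of equality in (1) with $s=1/2$. Our main result is that equality never occurs over $\mathbb R$ for $s<1$.

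THEOREM 0.3. *For every $0<s<1$ there is an $\varepsilon(s)>0$ such that every $s$-Besicovitch set $E\subset\mathbb R^3$ satisfies $\dim E\ge 3s+\varepsilon(s)$.*

We do not prove (2). We do prove its single-scale form when the points on each line are evenly spread.

THEOREM 0.4. *Let $0<\delta<1$, let $2\le k\le1/\delta$ be an integer, and let $E\subset B(0,R)\subset\mathbb R^3$. Suppose that in every direction some line contains $k$ points of $E$ at mutual distances at least $1/k$. Then for every $\varepsilon>0$,*

$$\mathcal E_\delta(E)\ge c_{\varepsilon,R}\,\delta^{\varepsilon}\,k^2/\delta .$$

*Conversely, for all such $\delta$ and $k$ there is such a set, in a ball of absolute radius, with $\mathcal E_\delta(E)\lesssim k^2/\delta$.*

The case $k\sim1/\delta$ is the statement that Besicovitch sets have Minkowski dimension 3. For smaller $k$, the maximal theorem alone gives $k^3$, which is weaker by the factor $k\delta$.

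The proof of Theorem 0.3 is by contradiction. Suppose that (1) is attained. Rescaling the maximal estimate shows that the directions through a typical point do not concentrate in small caps (Section 3). Next we show that they do not concentrate near planes (Section 5). If they did, the set would be organised into grains, and filling in the grains would violate the maximal estimate. Thus an extremal set cannot be plany, in contrast with the situation in [10].

We can then apply He's projection theorem in short ranges of scales (Section 6). It shows that at almost every scale the fibres branch either fully or not at all. The second alternative is excluded because two nearby points determine a direction. Hence $s=1$.

The closest earlier result is the planar bound $2s+\varepsilon$ of Orponen and Shmerkin [13], which likewise improves on what the maximal estimate gives. Planar incidence estimates under spacing conditions appear in [6] and [4].

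Several of our devices are borrowed. Planiness and graininess come from [10], and the filling of plates is used in [12]. Counting directions by pairs of points goes back to the bush and two-ends arguments of [1], [18]. The passage to short ranges of scales is modelled on [9] and [5]. The two deep inputs, from [12] and [8], are stated in Section 2.

## 1. Notation and preliminaries

Points of $\mathbb R^3$ are written $(z,t)$ with $z\in\mathbb R^2$, and $t$ is called the time. The line with intercept $x$ and slope $v$ consists of the points $(\ell(t),t)$, where $\ell(t)=x+tv$. Unless stated otherwise, $x\in[-1,1]^2$ and $v\in[0,1)^2$.

The scale $\delta=2^{-j}$ is dyadic and tends to zero along a sequence. For $0\le a\le1$ put $\delta_a=2^{-\lfloor aj\rfloor}\sim\delta^a$.

*Definition* 1.1. A *configuration* at scale $\delta$ is a finite set $I$ of *incidences* $i=(\ell,t)$, with $t\in[0,1)$, satisfying two conditions. Distinct lines have slopes in distinct dyadic $\delta$-squares. Distinct incidences on one line have times in distinct dyadic $\delta$-intervals. We write $p(i)=(\ell(t),t)$.

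In particular $\#I\le\delta^{-3}$. A *label* is a function on $I$, defined for each member of a sequence of configurations. The *basic labels* are the line $\ell$ and, for rational $a\in[0,1]$:

- $t_a$, the dyadic interval of length $\delta_a$ containing $t$;
- $p_a$, the dyadic cube of side $\delta_a$ containing $p(i)$;
- $v_a$, the dyadic square of side $\delta_a$ containing the slope of $\ell$.

Values taken by a label are called *occupied*.

*Definition* 1.2. A sequence of configurations is *uniform* for a label $f$ if there is a number $H(f)$ such that every nonempty fibre of $f$ has $\delta^{H(f)+o(1)}\#I$ elements. A *refinement* is obtained by passing to a subsequence and to subsets $I'\subset I$ with $\#I'\ge\delta^{o(1)}\#I$.

Here $o(1)$ is uniform over the fibres but may depend on $f$. A uniform label takes $\delta^{-H(f)+o(1)}$ values. The following lemma is standard; compare the cleaning lemma of [12].

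LEMMA 1.3. *Given a sequence of nonempty configurations and countably many labels, some refinement is uniform for all of these labels. If a sequence and a refinement of it are both uniform for $f$, they have the same $H(f)$.*

*Proof.* At scale $2^{-j}$ consider the first $m=\lfloor\sqrt j\rfloor$ labels. By pigeonholing, there is $I_1\subset I$ with $\#I_1\ge(3j+1)^{-m}\#I$ such that, for each of these labels, the fibres in $I$ that meet $I_1$ have equal size up to a factor 2.

Put $\theta=\#I_1/(2m\#I)=\delta^{o(1)}$. Starting from $I_1$, repeatedly delete any fibre that retains less than a proportion $\theta$ of its size in $I$. Each fibre is deleted at most once, so at most $m\theta\#I=\#I_1/2$ elements are lost. The surviving fibres of each label have equal size up to a factor $2/\theta$. A diagonal subsequence makes all the exponents converge.

For the last claim, $\#f(I')$ is at most $\#f(I)$, and at least $\#I'$ divided by the largest fibre size in $I$. □

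We always make a sequence uniform for all finite tuples of the labels in use, and write $H(f\mid g)=H(f,g)-H(g)$. Then $f$ takes $\delta^{-H(f\mid g)+o(1)}$ values on every nonempty fibre of $g$. It follows that $H(f\mid g)\ge H(f\mid h)$ when $h$ determines $g$. It also follows that $H(f\mid g)=0$ when $g$ determines $f$ up to $O(1)$ choices.

*Definition* 1.4. A *Kakeya sequence* is a sequence of configurations, uniform for all tuples of basic labels, with $H(\ell)=2$. Its *profiles* are

$$y(a)=H(t_a\mid\ell),\qquad e(a)=H(p_a).$$

Both profiles are nondecreasing and vanish at 0. They are Lipschitz, with constants 1 and 3 respectively, and we extend them continuously to $[0,1]$.

A $\delta_a$-square contains at most $(\delta_a/\delta)^2$ slopes, so $H(v_a)=2a$. The cube $p_a$ determines $t_a$, and $(\ell,t_a)$ determines $p_a$ up to $O(1)$ choices. Hence for rational $a<a'$,

$$y(a')-y(a)=H(p_{a'}\mid \ell,p_a)\le H(p_{a'}\mid p_a)= e(a')-e(a). \tag{3}$$

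## 2. Kakeya and projection estimates

Let $K_rf(\omega)$ be the supremum of the averages of $|f|$ over tubes of length 1, radius $r$ and direction $\omega$.

THEOREM 2.1 ([12, Theorem 1.1]). *For all $\varepsilon>0$ and $0<r<1$,*

$$\|K_rf\|_{L^3(S^2)}\le C_\varepsilon r^{-\varepsilon}\|f\|_{L^3(\mathbb R^3)}.$$

COROLLARY 2.2. *Consider a family of lines with arbitrary intercepts, whose slopes form a subset of $[0,1]^2$ of $r$-entropy at least $N$. Give each line a set $Y(\ell)\subset[0,1]$ of $r$-entropy at least $k$. Then $P=\{(\ell(t),t):t\in Y(\ell)\}$ satisfies*

$$\mathcal E_r(P)\ge c_\varepsilon r^{\varepsilon}(r^2N)\,k^3 .$$

*Proof.* Let $f$ be the indicator function of the $10r$-neighbourhood of $P$, so that $\|f\|_3^3\lesssim r^3\mathcal E_r(P)$. Each line has a unit segment containing $\gtrsim k$ points of $P$ that are $r$-separated. Therefore $K_rf(\omega)\gtrsim kr$ whenever $\omega$ is within $r$ of the direction of one of the lines. These $\omega$ form a set of measure $\gtrsim r^2N$. Now apply Theorem 2.1. □

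Our second input is He's extension of Bourgain's projection theorem [2]. Write $\pi_\omega$ for the orthogonal projection onto $\omega^\perp$.

THEOREM 2.3 ([8, Theorem 1], with $n=3$, $m=2$). *Given $0<\alpha<3$ and $\kappa>0$, there is $\epsilon>0$ such that the following holds for small $\rho$. Let $A\subset B(0,1)\subset\mathbb R^3$ and let $\mu$ be a probability measure on $S^2$. Suppose that for all $r\ge\rho$, $x\in\mathbb R^3$ and $w\in S^2$,*

$$\rho^{-\alpha+\epsilon}\le\mathcal E_\rho(A)\le\rho^{-\alpha-\epsilon},$$

$$\mathcal E_\rho(A\cap B(x,r))\le\rho^{-\epsilon}r^\kappa\,\mathcal E_\rho(A),\qquad \mu\{\omega:|\omega\cdot w|\le r\}\le\rho^{-\epsilon}r^\kappa .$$

*Then there is a set $D$ with $\mu(D)\ge1-\rho^\epsilon$ such that*

$$\mathcal E_\rho(\pi_\omega A')\ge\rho^{-2\alpha/3-\epsilon}$$

*whenever $\omega\in D$, $A'\subset A$ and $\mathcal E_\rho(A')\ge\rho^\epsilon\mathcal E_\rho(A)$.*

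## 3. Counting directions at a point

In this section we work with an arbitrary Kakeya sequence. Corollary 2.2 with $r=\delta_a$, together with continuity, gives

$$e(a)\ge3y(a)\qquad(0\le a\le1). \tag{4}$$

The quantity $H(v_b\mid p_1)$ measures the number of $\delta^b$-separated directions through an occupied $\delta$-cube. We bound it from below and from above.

LEMMA 3.1. *For rational $0<b<1$,*

$$H(v_b\mid p_1)\ge 2b+y(1)+2y(1-b)-e(1).$$

*Proof.* Fix an occupied slope square $\theta$ of side $\delta_b$, with lower left corner $w$. Put

$$r=\delta/\delta_b\sim\delta_{1-b},\qquad \Lambda(z,t)=\big((z-tw)/\delta_b,\ t\big).$$

There are $\delta^{o(1)}r^{-2}$ lines with slope in $\theta$. Their images under $\Lambda$ have slopes in distinct dyadic $r$-squares of $[0,1)^2$. The times on each line have $r$-entropy $\delta^{-y(1-b)+o(1)}$.

Let $C$ be a large constant. By Corollary 2.2 there are $\delta^{-3y(1-b)+o(1)}$ incidences $i$ with slope in $\theta$ whose points $\Lambda p(i)$ are $Cr$-separated.

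For each such $i$, consider the incidences with the same $(\ell,t_{1-b})$. There are $\delta^{-y(1)+y(1-b)+o(1)}$ of them, and they lie in distinct $\delta$-cubes. The map $\Lambda$ sends each of these cubes into the $O(r)$-neighbourhood of $\Lambda p(i)$. So, for large $C$, different $i$ give different cubes. Hence

$$H(p_1\mid v_b)\ge y(1)+2y(1-b).$$

The lemma follows because $H(v_b\mid p_1)=H(p_1\mid v_b)+2b-e(1)$. □

LEMMA 3.2. *Let $0<a<a'\le1$ be rational, and suppose $y(a)>0$. Then*

$$H(v_{a'-a}\mid p_1)\le e(a')-y(a')-2y(a).$$

*Proof.* Put $b=a'-a$, and take a rational $a_0<a$ with $y(a_0)<y(a)$. Fix an occupied cube $Q$ of side $\delta_{a'}$. The incidences in $Q$ occupy at least $\delta^{-H(v_b\mid p_1)+o(1)}$ slope squares $\theta$ of side $\delta_b$. For each such $\theta$, choose one incidence $(\ell,t)$ in $Q$ with slope in $\theta$.

Within the interval $t_{a_0}$, the line $\ell$ has $\delta^{-y(a')+y(a_0)+o(1)}$ occupied time intervals of length $\delta_{a'}$. At most $\delta^{-y(a')+y(a)+o(1)}$ of them come within distance $\delta_a$ of $t$, which is a negligible proportion. The others give distinct occupied cubes $Q'$ of side $\delta_{a'}$ that meet $\ell$. These cubes lie within $O(\delta_{a_0})$ of $Q$ and are separated from it in time by $\gtrsim\delta_a$.

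Such a pair $Q,Q'$ determines the slope up to an error $O(\delta_{a'}/\delta_a)=O(\delta_b)$. Thus each $Q'$ arises from $O(1)$ squares $\theta$. There are at most $\delta^{-e(a')+e(a_0)+o(1)}$ occupied cubes $Q'$ within $O(\delta_{a_0})$ of $Q$. Therefore

$$H(v_b\mid p_1)+y(a')-y(a_0)\le e(a')-e(a_0).$$

By (4), $H(v_b\mid p_1)\le e(a')-y(a')-2y(a_0)$. Since $y$ is continuous and $y(0)=0<y(a)$, we may take $y(a_0)$ arbitrarily close to $y(a)$. □

Compare the two lemmas with $a'=1$ and $b=1-a$, and use continuity. This gives the following strengthening of (4).

PROPOSITION 3.3. *If $y(a)>0$, then $e(1)\ge y(1)+2y(a)+1-a$.*

## 4. Evenly spread points

We now prove Theorem 0.4.

*The lower bound.* Suppose that it fails for some $\varepsilon$ and $R$. Then there is a sequence of examples with $\delta\to0$, $k=\delta^{-\sigma+o(1)}$ for some $0\le\sigma\le1$, and $\mathcal E_\delta(E)\le\delta^{-1-2\sigma+\varepsilon+o(1)}$. At the cost of constant factors, we may assume that $\delta$ is dyadic and $E\subset[0,1)^3$.

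If $\sigma=0$, note that two $\delta$-cubes at distance $\gtrsim1/k$ determine a direction up to $O(k\delta)$. Hence $\mathcal E_\delta(E)^2\gtrsim(k\delta)^{-2}$, a contradiction.

If $\sigma>0$, choose a line for each slope in $\delta\mathbb Z^2\cap[0,1)^2$. On each line keep $\sim k$ of the given points, with times that are $\gtrsim 1/k$ apart and lie in distinct dyadic $\delta$-intervals. Lemma 1.3 produces a Kakeya sequence with $y(1)=\sigma$.

An interval of length $\delta^\sigma$ contains at most $\delta^{-o(1)}$ times from any one line. So $y(\sigma)=y(1)=\sigma$. Proposition 3.3 with $a=\sigma$ now gives $e(1)\ge1+2\sigma$, again a contradiction.

*The example.* This is a version of Wolff's lattice construction [19]. Let $B=\lceil\delta^{-1/2}\rceil$ and $Q=\lceil C\sqrt k\rceil$. Consider the points

$$\Big(\frac{x+\tau v}{\tau+\sqrt2},\ \frac1{\tau+\sqrt2}\Big),\qquad x,v\in B^{-1}\mathbb Z^2\cap[-3,3]^2,$$

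where $\tau\in[0,1]$ is rational with denominator at most $Q$. There are $\sim Q^2$ values of $\tau$, and they are $Q^{-2}$-separated. Each gives $O(Q^2B^2)$ points, so the total is $O(k^2/\delta)$.

For fixed $x$ and $v$, the points lie on the line with intercept $v$ and slope $x-\sqrt2\,v$. Since $\sqrt2$ is badly approximable, the numbers $n\sqrt2$ with $0\le n\le B$ are $O(1/B)$-dense modulo 1. The slopes are therefore $O(\delta)$-dense in $[-1,1]^2$.

Thus, for large $C$, the $O(\delta)$-neighbourhood of our points contains $k$ points, $\gtrsim1/k$ apart, on a line of every slope in $[-1,1]^2$. Dilate by a constant and take three rotated copies to obtain the required set. □

## 5. Planiness and graininess

From now on $0<s<1$ is fixed.

*Definition* 5.1. A Kakeya sequence is *critical* if $y(a)\ge sa$ for all $a$, and $e(1)\le3s$.

We shall show that critical sequences do not exist. For a critical sequence, (4) gives $y(1)=s$ and $e(1)=3s$. Lemma 3.1 then gives

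$$H(v_b\mid p_1)\ge2(1-s)b\qquad(0<b<1,\ b\in\mathbb Q). \tag{5}$$

A *$\delta_b$-strip* is the closed $\delta_b$-neighbourhood of a line in the plane of slopes. Directions whose slopes lie in such a strip are within $O(\delta_b)$ of a common plane. Put $\kappa_0=(1-s)^2/4$.

PROPOSITION 5.2. *A critical sequence has a critical refinement with the following property. Let $0<b<1$ and $0\le a\le 1-b$ be rational. Among the incidences in any occupied cube of side $\delta_a$, the proportion whose slope lies in any given $\delta_b$-strip is at most $\delta^{\kappa_0b+o(1)}$.*

*Proof.* Fix $b$. Let $R$ be an occupied cube of side $\delta_{1-b}$, containing $n_R$ incidences. As long as some $\delta_b$-strip contains the slopes of more than $\delta^{\kappa_0b}n_R$ remaining incidences of $R$, remove all of those incidences. At most $\delta^{-\kappa_0b}$ strips are used for each $R$.

Let $J_b$ be the set of all removed incidences. The strip that removes an incidence depends only on its cube $R$ and its line. We claim that

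$$\#J_b/\#I\to0. \tag{6}$$

Suppose not. Along a subsequence, $J_b$ is then a refinement, and we work with it in place of $I$.

*The grains.* Let $i\in J_b$ lie in $R$ and be removed by the strip $S=\{v:|n\cdot v-\lambda|\le\delta_b\}$, where $|n|=1$ and $|\lambda|\lesssim1$. Put $\varphi_S(z,t)=n\cdot z-\lambda t$, and define the *grain* of $i$ to be

$$g(i)=\big(R,\ S,\ \lfloor\varphi_S(p(i))/\delta\rfloor\big).$$

Refine so that the sequence is uniform for all tuples formed from $g$ and the basic labels. The profiles and (5) are unchanged.

Call $(\ell,t_{1-b})$ the *segment* of $i$, and identify it with the corresponding piece of $\ell$. A segment meets $O(1)$ cubes $R$. If its slope lies in $S$, then $\varphi_S$ varies along it by $O(\delta_b\delta_{1-b})=O(\delta)$. The function $\varphi_S$ also varies by $O(\delta)$ on a $\delta$-cube. Consequently

$$H(g\mid\ell,t_{1-b})=0,\qquad H(g\mid p_1)\le\kappa_0b. \tag{7}$$

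*There are many grains.* All segments belonging to one grain lie in a box of dimensions $O(\delta)\times O(\delta_{1-b})\times O(\delta_{1-b})$. This box has $\delta$-entropy $O(\delta^{-2b})$.

Apply Corollary 2.2 with $r=\delta$, taking $Y(\ell)$ to be the union of all the occupied intervals $t_{1-b}$ on $\ell$. This set has $\delta$-entropy $\delta^{-y(1-b)-b+o(1)}$. We obtain $H(g)+2b\ge3y(1-b)+3b$. Writing $\Delta=y(1)-y(1-b)$, this reads

$$H(g)\ge3s-3\Delta+b. \tag{8}$$

*Each grain contains many cubes.* Choose a rational $c$ with $(1-s)b/8<c\le(1-s)b/4$. By (5) and (7),

$$H(v_c\mid p_1,g)\ge H(v_c\mid p_1)-H(g\mid p_1)\ge2(1-s)c-\kappa_0b>0 .$$

So in every fibre of $(p_1,g)$, at least half of the ordered pairs of incidences have slopes differing by at least $\delta_c$.

Fix a grain, and let it contain $m$ incidences. We count the ordered pairs of its incidences that share a $\delta$-cube and have slopes differing by at least $\delta_c$. By the previous paragraph, there are at least $m^2\delta^{H(p_1\mid g)+o(1)}$ such pairs.

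On the other hand, the first identity in (7) shows that every segment occurring in the grain contributes $\delta^{-\Delta+o(1)}$ incidences to it. So $m\delta^{\Delta+o(1)}$ segments occur. Two segments with slopes $\delta_c$ apart are within $O(\delta)$ of each other for a time $O(\delta/\delta_c)$, and hence give $O(1/\delta_c)$ pairs. The number of pairs is therefore at most $m^2\delta^{2\Delta-c+o(1)}$.

Comparing the two counts gives $H(p_1\mid g)\ge2\Delta-c$. By (7),

$$H(g)=e(1)+H(g\mid p_1)-H(p_1\mid g)\le3s+\kappa_0b-2\Delta+c. \tag{9}$$

From (8) and (9) we get $b-\Delta\le\kappa_0b+c\le(1-s)b/2$. But $\Delta=s-y(1-b)\le sb$, so $b-\Delta\ge(1-s)b$. This contradiction proves (6).

*The refinement.* Return to the original sequence and enumerate the rationals in $(0,1)$ as $b_1,b_2,\dots$. Remove $J_{b_1}\cup\dots\cup J_{b_q}$, where $q\to\infty$ so slowly that at least half of $I$ survives. Then apply Lemma 1.3.

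Fix $b$, and let $\delta$ be small. In each cube $R$ of side $\delta_{1-b}$, a strip now accounts for at most $\delta^{\kappa_0b}n_R$ incidences. Each cube $R$ that is still occupied contains $\delta^{o(1)}n_R$ incidences, since $e(1-b)$ is unchanged. This proves the proposition for $a=1-b$. For smaller $a$, sum over the subcubes $R$. □

## 6. Projections in short ranges of scales

Fix a critical sequence with the property in Proposition 5.2. The Lipschitz functions $e$ and $y$ are differentiable almost everywhere.

PROPOSITION 6.1. *For almost every $a\in[0,1]$, either $e'(a)\in\{0,3\}$ or $e'(a)>3y'(a)$.*

*Proof.* Suppose that the set $Z$ on which $0<e'<3$ and $e'\le3y'$ has positive measure. Choose $\alpha\in(0,3)$ in the essential range of $e'$ on $Z$. Let $\epsilon$ be given by Theorem 2.3 for $\alpha$ and $\kappa=\min(\kappa_0,\alpha)$. Fix $\xi<\epsilon/10$ with $1/\xi$ a positive integer.

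*Choice of scales.* By the definition of the derivative, there are $\eta_0>0$ and a set $Z'\subset Z$ of positive measure with the following properties. For $a_*\in Z'$ we have $|e'(a_*)-\alpha|<\xi$. For $a_*\in Z'$ and $u\in[0,1]$ with $|u-a_*|\le\eta_0$, we have

$$|e(u)-e(a_*)-\alpha(u-a_*)|\le2\xi|u-a_*|,$$
$$|y(u)-y(a_*)-y'(a_*)(u-a_*)|\le\xi|u-a_*|.$$

Let $\eta=1/N<\eta_0$, where $N$ is a large integer. The $N$ numbers

$$\iota(a)=H(v_\eta\mid p_a)-H(v_\eta\mid p_{a+\eta}),\qquad a=0,\eta,\dots,1-\eta,$$

are nonnegative, and their sum telescopes to at most $H(v_\eta)=2\eta$. At least $|Z'|N$ of the intervals $[a,a+\eta]$ meet $Z'$. If $N\ge2/(\xi|Z'|)$, one of these intervals has

$$\iota(a)\le\xi\eta. \tag{10}$$

Fix it. Since it meets $Z'$, for $0\le h\le\eta$ we have

$$|e(a+h)-e(a)-\alpha h|\le4\xi\eta,\qquad y(a+\eta)-y(a)\ge(\alpha/3-2\xi)\eta. \tag{11}$$

The parameters $a$ and $\eta$ are now fixed, and $\delta\to0$.

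*The set and the measure.* Put $\rho=\delta_{a+\eta}/\delta_a\sim\delta^\eta$. Fix an occupied cube $R$ of side $\delta_a$, and rescale it to the unit cube centred at the origin. Let $A$ be the set of rescaled centres of its occupied subcubes of side $\delta_{a+\eta}$. Let $\mu$ be the distribution of the direction of a uniformly random incidence in $R$.

The set $A$ is $\rho$-separated. By (11),

$$\rho^{-\alpha+5\xi}\le\#A\le\rho^{-\alpha-5\xi}.$$

Given $\rho\le r\le1$, choose $h\in\{0,\xi\eta,2\xi\eta,\dots,\eta\}$ with $r\lesssim\delta^h\lesssim\rho^{-\xi}r$. A ball of radius $r$ meets $O(1)$ rescaled cubes of side $\delta_{a+h}$. By uniformity and (11),

$$\frac{\#(A\cap B(x,r))}{\#A}\le\delta^{e(a+h)-e(a)+o(1)}\le\rho^{-9\xi}r^{\alpha}.$$

For a unit vector $w$, the slopes in $[0,1)^2$ whose directions $\omega$ satisfy $|\omega\cdot w|\le r$ lie within $O(r)$ of a line. So they are covered by $O(1)$ $\delta_h$-strips. Since $a\le1-h$, Proposition 5.2 gives

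$$\mu\{\omega:|\omega\cdot w|\le r\}\le\delta^{\kappa_0h+o(1)}\le\rho^{-2\xi}r^{\kappa_0};$$

the case $h=0$ is trivial. Only finitely many $h$ occur, so the errors are uniform. Thus all the hypotheses of Theorem 2.3 hold.

*A small projection.* The set $D$ of Theorem 2.3 has positive $\mu$-measure. It therefore contains the direction $\omega$ of some incidence in $R$. Let $\theta$ be the square $v_\eta$ of that incidence. Let $A'\subset A$ correspond to the subcubes that contain an incidence with slope in $\theta$. We have

$$H(p_{a+\eta}\mid p_a,v_\eta)=e(a+\eta)-e(a)-\iota(a).$$

By (10), $\#A'\ge\rho^{2\xi}\#A$. Theorem 2.3 now gives

$$\mathcal E_\rho(\pi_\omega A')\ge\rho^{-2\alpha/3-\epsilon}. \tag{12}$$

Each point of $A'$ comes from an incidence in $R$ whose line has slope in $\theta$. By the first identity in (3), this line has incidences in $\delta^{-y(a+\eta)+y(a)+o(1)}$ subcubes of $R$. All of these subcubes belong to $A'$. The direction of the line is within $O(\rho)$ of $\omega$, so their projections lie within $O(\rho)$ of each other. By (11),

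$$\mathcal E_\rho(\pi_\omega A')\le\delta^{y(a+\eta)-y(a)+o(1)}\,\#A'\le\rho^{-2\alpha/3-8\xi}.$$

This contradicts (12). □

## 7. Conclusion of the proof

PROPOSITION 7.1. *For $0<s<1$ there is no critical sequence.*

*Proof.* Suppose there is one, and refine it as in Proposition 5.2. By (3), $0\le y'\le\min(1,e')$ almost everywhere. Proposition 6.1 therefore shows that $e'\ge3y'$ almost everywhere, with equality only where $y'\in\{0,1\}$.

However, $e(0)=y(0)=0$ and $e(1)=3y(1)$. Hence $e=3y$ identically, and $y'\in\{0,1\}$ almost everywhere.

Let $0<a<a'\le1$ be rational. Since $y(a)\ge sa>0$, Lemma 3.2 applies. Together with (5), it gives

$$2(1-s)(a'-a)\le H(v_{a'-a}\mid p_1)\le2\big(y(a')-y(a)\big).$$

So $y'\ge1-s>0$ almost everywhere. It follows that $y'=1$ almost everywhere, and $s=y(1)=1$. This is a contradiction. □

We next pass to a statement at a single scale.

PROPOSITION 7.2. *For each $0<s<1$ there is $\varepsilon\in(0,s)$ such that the following holds for small dyadic $\delta$. Let $I$ be a configuration with $\#I\ge\delta^{-2-s+\varepsilon}$. Suppose that, on each line, every dyadic interval of length $r\ge\delta$ contains at most $\delta^{-\varepsilon}(r/\delta)^s$ times. Then $I$ occupies more than $\delta^{-3s-\varepsilon}$ cubes of side $\delta$.*

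*Proof.* Otherwise, take counterexamples with $\varepsilon\to0$ and $\delta\to0$, and apply Lemma 1.3. The lower bound on $\#I$ gives $H(\ell)+y(1)\ge2+s$. The spacing hypothesis gives $y(1)-y(a)\le s(1-a)$, and in particular $y(1)\le s$.

Since $H(\ell)\le2$, we conclude that $H(\ell)=2$, $y(1)=s$ and $y(a)\ge sa$. We also have $e(1)\le3s$. So the sequence is critical, contrary to Proposition 7.1. □

*Proof of Theorem* 0.3. Take $\varepsilon$ from Proposition 7.2, and put $s'=s-\varepsilon/2$. Suppose that an $s$-Besicovitch set $E$ has $\dim E<3s+\varepsilon$.

Write $\mathcal H^{s'}_\infty$ for Hausdorff content. By countable subadditivity, we may translate $E$ and intersect it with $[0,1)^3$ so that the following holds. There are $c>0$ and a set $V\subset[0,1)^2$ of positive outer measure such that each $v\in V$ is the slope of a line $\ell_v$ with $\mathcal H^{s'}_\infty(E\cap\ell_v)\ge c$.

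Let $j_0$ be large. Cover $E$ by dyadic subcubes of $[0,1)^3$, of sides $r_n\le2^{-j_0}$, with $\sum r_n^{3s+\varepsilon}\le1$. Let $E_j$ be the union of the cubes of side $2^{-j}$ in this cover. For each $v\in V$ there is $j\ge j_0$ with

$$\mathcal H^{s'}_\infty(E_j\cap\ell_v)\ge c/j^2.$$

For some $j\ge j_0$, this holds on a set of slopes of outer measure $\gtrsim j^{-2}$. Put $\delta=2^{-j}$, and choose $\gtrsim j^{-2}\delta^{-2}$ such slopes in distinct dyadic $\delta$-squares.

On each chosen line, let $Y$ be the set of times at which the line lies in $E_j$. Consider the dyadic $\delta$-intervals meeting $Y$. Select a maximal subfamily such that every dyadic interval of length $r\in[\delta,1]$ contains at most $2(r/\delta)^{s'}$ selected intervals.

By maximality, $Y$ is covered by dyadic intervals $J$ that contain at least $(|J|/\delta)^{s'}$ selected intervals. The maximal such $J$ are disjoint. Hence the number of selected intervals is at least

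$$\delta^{-s'}\mathcal H^{s'}_\infty(Y)\gtrsim j^{-2}\delta^{-s'}.$$

Choose one time of $Y$ in each selected interval.

We obtain a configuration with $\#I\gtrsim j^{-4}\delta^{-2-s'}$. It satisfies the hypotheses of Proposition 7.2 when $j_0$ is large. Its points lie in $E_j$, which consists of at most $\delta^{-3s-\varepsilon}$ cubes. This contradiction completes the proof. □

## 8. Remarks

• The optimal statement would be (2), and Theorem 0.3 falls short of it. The argument uses equality in the maximal estimate in an essential way, both in (5) and in the comparison of (8) with (9). It also uses compactness, so it gives no explicit value of $\varepsilon(s)$.

• Some spacing hypothesis is needed in Theorem 0.4 and in Proposition 7.2. A ball of radius $k\delta$ contains $k$ collinear $\delta$-separated points in every direction, and has $\delta$-entropy $\sim k^3$.

• Theorem 0.3 depends on the preprint [12]. Theorem 0.4 needs only the Wang–Zahl theorem, in the form of [7, Theorem 1.1]. Indeed, in Section 4 we have $y(a)=a$ for $a\le\sigma$. Letting $a$ increase to $\sigma$ through rationals in Proposition 3.3, we use Corollary 2.2 only for sets $Y(\ell)$ of density $\delta^{o(1)}$.
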